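\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\FF}{\mathbb F}
\newcommand{\CR}{\mathcal R}
\newcommand{\SP}{\mathsf P}
\newcommand{\Piso}{\mathsf P_{\textup{iso}}}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title{A Short Proof of the Algebraic Degree Lower Bounds\\
for Graph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Berkholz and Grohe proved that refuting the isomorphism equations of
  two non-isomorphic graphs may require linear degree, both in the
  polynomial calculus over any field of characteristic $\neq2$ and in
  the Positivstellensatz calculus. Their proof reduces the problem to
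  two separate lower bounds for Tseitin tautologies.

  We give a short proof from first principles. Both statements follow
  from a single Parseval-type identity, which in turn comes down to
  the fact that three sets, each with less than a third of the
  vertices of a graph, cannot cover the graph. The hard instances are
  uncoloured and have maximum degree at most $9$.
\end{abstract}

\section{Introduction}

The graph isomorphism problem can be phrased as a question about
polynomial equations. We introduce a 0/1-variable for each way of
mapping a vertex of one graph to a vertex of the other, and we write
down equations saying that the chosen pairs form an isomorphism. To
certify that two graphs are not isomorphic, we may then search for a
refutation of these equations, for instance by a Gr\"obner basis
computation or by semidefinite programming. The cost of such a search
is governed by the degree of the refutation.

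The standard hard instances are the \emph{CFI-graphs}, which Cai,
F\"urer, and Immerman~\cite{CFI} designed to defeat the
Weisfeiler-Lehman algorithm. O'Donnell, Wright, Wu, and
Zhou~\cite{OWWZ} and Codenotti, Schoenebeck, and Snook~\cite{CSS}
showed that graphs of this kind require a linear number of levels of
the Lasserre hierarchy. Berkholz and Grohe~\cite{BG15} proved linear
degree lower bounds for the polynomial calculus, over all fields of
characteristic $\neq2$, and for the Positivstellensatz calculus. Their
proof has three parts. The first is a low-degree reduction from
Tseitin tautologies, in which the image of each isomorphism axiom is
derived explicitly. The other two are the lower bounds for Tseitin
tautologies due to Buss et al.~\cite{BGIP} and to
Grigoriev~\cite{Gri}.

There are other routes to parts of this result. Ben-Sasson and
Impagliazzo~\cite{BI} simplified the lower bound of Buss et al.\ by
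characterising the degree in terms of Gaussian width. Over the reals,
Berkholz~\cite{Ber} showed that the two calculi can be simulated by
static sum-of-squares proofs. In characteristic $0$ one can also go
back to the theorem of Cai, F\"urer, and Immerman, by the
definability results of Gr\"adel et al.~\cite{GGPP} and of Atserias
and Fijalkow~\cite{AF}. Each of these routes combines a lower bound
for one system with a theorem that transfers it to another.

We prove the full theorem of Berkholz and Grohe directly (see
Theorem~\ref{thm:main}), without relying on any earlier lower bound,
simulation, or expander construction. There are two simplifications.
First, we place both graphs inside a larger graph and evaluate
polynomials at automorphisms of that graph. The quadratic axioms then
vanish identically, each linear axiom becomes one Tseitin polynomial,
and nothing has to be derived. Second, we replace both lower bounds
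for Tseitin tautologies by one identity
\[
  L(fg)=\sum_{R}L(fz_R)\,L(z_Rg)
\]
for a linear functional $L$ and certain parity functions $z_R$ (see
Lemma~\ref{lem:parseval}). The point is that the identity holds even
if $g$ has twice the degree of the $z_R$. Hence an $f$ that is
orthogonal to all the $z_R$ remains so after multiplication by a
variable, which takes care of the polynomial calculus. Taking $g=f$
takes care of the squares.

The ingredients have a history, and our contribution is the short
argument that they add up to. We use the variant of the CFI-graphs,
and the independent set argument for non-isomorphism, of Atserias et
al.~\cite{AMRSSV}, who build on \cite{FGLSS}. Our evaluation map is
essentially the substitution of \cite{BG15}. The functional $L$ and
the equivalence classes behind the $z_R$ are those of
Grigoriev~\cite{Gri} and Schoenebeck~\cite{Sch}, and the case $g=f$ of
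the identity is their proof of positivity. Closest in spirit is recent
work of Chen and Li~\cite{CL} on group isomorphism. They identify
characters up to locally consistent phases, use the same phases for
the polynomial calculus and for sums of squares, and obtain
consistency from a rank analogue of our argument with three small
sets.

\section{Algebraic Proof Systems}
\label{sec:systems}

Let $\SP$ be a set of polynomials over a field $\FF$, where $p\in\SP$
stands for the equation $p=0$. The \emph{axioms} are the members of
$\SP$ and the polynomials $x^2-x$, one for each variable $x$. A
\emph{derivation} from $\SP$ is a sequence of polynomials, called
\emph{lines}, each of which is an axiom, an $\FF$-linear combination
of two earlier lines, or the product $xf$ of a variable $x$ and an
earlier line $f$. Its \emph{degree} is the largest degree of a line.

A derivation that ends in $1$ is a \emph{polynomial calculus
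refutation}~\cite{CEI}. A derivation over $\mathbb R$ that ends in a
polynomial $1+\sum_ih_i^2$ is a \emph{Positivstellensatz calculus
refutation}~\cite{GV}. If the latter has degree at most $n$, then all
$h_i$ have degree at most $n/2$, because the leading forms of real
squares cannot cancel.

\section{Equations for Graph Isomorphism}

We work with the encoding of \cite{BG15}. Let $G$ and $H$ be graphs.
A set $\pi\subseteq V(G)\times V(H)$ is a \emph{local isomorphism} if
it is an injective partial map that preserves adjacency and
non-adjacency. The system $\Piso(G,H)$ has a variable
$x_{\alpha\beta}$ for all $\alpha\in V(G)$ and $\beta\in V(H)$, and
its polynomials are
\begin{align}
  &\sum_{\beta\in V(H)}x_{\alpha\beta}-1
  &&\text{for }\alpha\in V(G),\label{eq:row}\\
  &\sum_{\alpha\in V(G)}x_{\alpha\beta}-1
  &&\text{for }\beta\in V(H),\label{eq:col}\\
  &x_{\alpha\beta}\,x_{\alpha'\beta'}
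  &&\text{if $\{(\alpha,\beta),(\alpha',\beta')\}$ is not a local
     isomorphism.}\label{eq:loc}
\end{align}

\section{CFI-Graphs and Tseitin Polynomials}

\subsection{The Base Graph}

Let $B=(V,E)$ be a connected multigraph without loops. For
$S\subseteq V$, the \emph{cut} $\delta(S)$ is the set of edges with
exactly one end in $S$, and we abbreviate $\delta(\{v\})$ to
$\delta(v)$. We write $+$ for the symmetric difference of sets. As
$\delta(S)+\delta(S')=\delta(S+S')$, the cuts form a group. As $B$ is
connected, $\delta(S)=\emptyset$ holds only for $S=\emptyset$ and
$S=V$. Thus a cut $\delta(S)$ determines its two \emph{sides} $S$ and
$V\setminus S$. We call $S$ \emph{small} if $|S|<|V|/3$.

We need a base graph in which every cut with few edges has a small
side. Any 3-regular expander will do (see \cite{Bol}). For
completeness we include the usual counting argument, applied to the
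random graph model of~\cite{BC}.

\begin{lemma}\label{lem:base}
  For every $k\ge1$ there is a connected 3-regular loopless multigraph
  on $180k$ vertices in which every cut with at most $k$ edges has a
  small side.
\end{lemma}

\begin{proof}
  Add a uniformly random perfect matching to a cycle of length $180k$.
  We must ensure that $|\delta(S)|>k$ whenever $60k\le|S|\le90k$. A
  set is determined up to complement by the cycle edges leaving it, so
  at most $2\sum_{i\le k}\binom{180k}{i}\le2(180\mathrm e)^k$ sets $S$
  can violate this condition.

  Fix one of them, and expose $30k$ matching edges one by one, each
  time taking an unmatched vertex of $S$ and revealing its partner.
  This is possible because $|S|\ge60k$. At least $90k-30k=60k$
  vertices outside $S$ remain unmatched throughout, so in each step,
  whatever happened before, the partner lies in $S$ with probability
  at most $2/3$. If $|\delta(S)|\le k$, then it lies in $S$ in at
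  least $29k$ steps, which has probability at most
  $\binom{30k}{k}(2/3)^{29k}\le\big(30\mathrm e\,(2/3)^{29}\big)^k$.
  The total probability of failure is therefore at most
  $2\big(5400\mathrm e^2(2/3)^{29}\big)^k<2\cdot3^{-k}<1$.
\end{proof}

From now on, we fix $n\ge1$ and let $B=(V,E)$ be a multigraph as in
Lemma~\ref{lem:base} with $k=9n$. We assign the \emph{charge} $c_v=-1$
to one vertex $v\in V$ and the charge $c_v=1$ to all others, and we
let $c(S):=\prod_{v\in S}c_v$ for $S\subseteq V$.

\subsection{From the Base Graph to Graph Isomorphism}

We first define a graph $U$. Its vertices are the pairs $(v,a)$ with
$v\in V$ and $a\colon\delta(v)\to\{\pm1\}$. We say that $(v,a)$ lies
\emph{above} $v$ and has \emph{sign} $\prod_{e\in\delta(v)}a(e)$. Two
vertices $(u,a)$ and $(v,b)$ are adjacent if $a(e)\neq b(e)$ for some
$e\in\delta(u)\cap\delta(v)$. Our two graphs are induced subgraphs
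of~$U$:
\begin{itemize}
\item $G$ consists of the vertices $(v,a)$ of sign $1$;
\item $\tG$ consists of the vertices $(v,a)$ of sign $c_v$.
\end{itemize}
Both have $4|V|=6480n$ vertices. In both, a vertex above $v$ has
three neighbours above $v$ and at most two more for each edge in
$\delta(v)$, so its degree is at most $9$.

\begin{lemma}\label{lem:noniso}
  The graphs $G$ and $\tG$ are not isomorphic.
\end{lemma}

\begin{proof}
  The vertices $(v,a)$ with $a\equiv1$ form an independent set of size
  $|V|$ in $G$. Suppose that $\tG$ has an independent set of this
  size. Since the vertices above $v$ form a clique, the set contains
  exactly one vertex $(v,a_v)$ for each $v\in V$. The maps $a_v$ agree
  on common edges, so they are restrictions of one map
  $\zeta\colon E\to\{\pm1\}$. This gives the contradiction
  $-1=\prod_{v}c_v=\prod_{v}\prod_{e\in\delta(v)}\zeta(e)
  =\prod_{e}\zeta(e)^2=1$.
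\end{proof}

\subsection{From Isomorphism Axioms to Tseitin Polynomials}

Let $\FF$ be a field of characteristic $\neq2$, and let $A$ be the
algebra of all functions from $\{\pm1\}^E$ to $\FF$. For
$I\subseteq E$ we define $z_I\in A$ by
$z_I(\zeta):=\prod_{e\in I}\zeta(e)$. Then $z_Iz_J=z_{I+J}$. The
indicator function of those $\zeta$ that extend a given map
$a\colon I\to\{\pm1\}$ is
\begin{equation}\label{eq:ind}
  \prod_{e\in I}\frac{1+a(e)z_{\{e\}}}{2}.
\end{equation}
The case $I=E$ shows that the $2^{|E|}$ functions $z_J$ span $A$, so
they form a basis. Let $A_d$ be the span of the $z_J$ with
$|J|\le d$, and note that $A_dA_{d'}\subseteq A_{d+d'}$.

Each $\zeta\in\{\pm1\}^E$ acts on $U$ by $\zeta(v,a):=(v,\zeta a)$,
where $\zeta a$ is the pointwise product on $\delta(v)$. This map is
an automorphism of $U$, it is its own inverse, and it multiplies the
sign of every vertex above $v$ by $z_{\delta(v)}(\zeta)$. For a
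polynomial $f$ in the variables of $\Piso(G,\tG)$, we let
$\widehat f(\zeta)$ be the value of $f$ under the assignment
\[
  x_{\alpha\beta}\mapsto
  \begin{cases}
    1&\text{if }\zeta\alpha=\beta,\\
    0&\text{otherwise.}
  \end{cases}
\]
Then $f\mapsto\widehat f$ is an algebra homomorphism into $A$. It
maps each variable either to $0$ or to a function \eqref{eq:ind} with
$|I|=3$. Hence
\begin{equation}\label{eq:deg}
  \deg f\le d\implies\widehat f\in A_{3d}.
\end{equation}

\begin{lemma}\label{lem:axioms}
  For every axiom $p$ of $\Piso(G,\tG)$, either $\widehat p=0$ or
  $\widehat p=\frac12(c_vz_{\delta(v)}-1)$ for some $v\in V$.
\end{lemma}

\begin{proof}
  For each $\zeta$, the assignment is 0/1-valued, and the pairs with
  value $1$ form a local isomorphism because $\zeta$ is an
  automorphism of $U$. So $\widehat p=0$ for the axioms $x^2-x$
  and~\eqref{eq:loc}.

  Let $\alpha\in V(G)$ lie above $v$. The sum in \eqref{eq:row} has
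  value $1$ if $\zeta\alpha\in V(\tG)$, that is, if
  $z_{\delta(v)}(\zeta)=c_v$, and it has value $0$ otherwise. So its
  image is $\frac12(1+c_vz_{\delta(v)})$. The same holds for the sum
  in \eqref{eq:col}, because for $\beta\in V(\tG)$ above $v$ we have
  $\zeta\beta\in V(G)$ precisely if $z_{\delta(v)}(\zeta)=c_v$.
\end{proof}

\section{Lower Bounds}

The Tseitin equations $z_{\delta(v)}=c_v$ for $v\in S$ multiply to
$z_{\delta(S)}=c(S)$. The two sides of a cut thus suggest opposite
values, and we follow the small side. That is, we define a linear map
$L\colon A\to\FF$ by
\[
  L(z_I):=
  \begin{cases}
    c(S)&\text{if $I=\delta(S)$ for a small set $S$,}\\
    0&\text{if there is no such set.}
  \end{cases}
\]
This is well defined, since at most one side of a cut is small. In
particular, $L(1)=1$ and $L(z_{\delta(v)})=c_v$.

Call $I,J\subseteq E$ \emph{equivalent} if $I+J$ is a cut. Among the
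sets of at most $3n$ edges, we choose one representative from each
equivalence class, letting $\emptyset$ represent its own class. Let
$\CR$ be the set of these representatives.

\begin{lemma}\label{lem:parseval}
  For all $f\in A_{3n}$ and $g\in A_{6n}$,
  \[
    L(fg)=\sum_{R\in\CR}L(fz_R)\,L(z_Rg).
  \]
\end{lemma}

\begin{proof}
  By bilinearity we may assume that $f=z_I$ and $g=z_J$, where
  $|I|\le3n$ and $|J|\le6n$. The factor $L(z_Iz_R)$ vanishes unless
  $R$ is the representative of $I$. For this $R$ we have to show that
  \[
    L(z_{I+J})=L(z_{I+R})\,L(z_{R+J}).
  \]
  If $J$ is not equivalent to $I$, then neither $I+J$ nor $R+J$ is a
  cut, and both sides are $0$. Otherwise $I+J$, $I+R$, and $R+J$ are
  cuts with at most $9n$ edges each. By the choice of $B$ they have
  small sides $S_1$, $S_2$, and $S_3$, respectively. The three cuts
  add up to $\emptyset$, so $S_1+S_2+S_3$ is $\emptyset$ or $V$. It is
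  not $V$, because three small sets cannot cover $V$. Hence
  $S_1=S_2+S_3$, and therefore $c(S_1)=c(S_2)c(S_3)$.
\end{proof}

We are ready to prove the main theorem of \cite{BG15}.

\begin{theorem}\label{thm:main}
  For each $n\ge1$ there is a pair $G,\tG$ of non-isomorphic graphs
  with $O(n)$ vertices and edges for which the following holds.
  \begin{enumerate}
  \item Over every field of characteristic $\neq2$, all polynomial
    calculus refutations of $\Piso(G,\tG)$ have degree greater than
    $n$.
  \item All Positivstellensatz calculus refutations of $\Piso(G,\tG)$
    have degree greater than $n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We take the graphs of Lemma~\ref{lem:noniso}, which do not depend on
  the field. Consider a derivation of degree at most $n$. We prove by
  induction that every line $f$ satisfies
  \begin{equation}\label{eq:inv}
    L(\widehat f\,z_R)=0\qquad\text{for all }R\in\CR.
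  \end{equation}

  Let $f$ be an axiom. By Lemma~\ref{lem:axioms}, either
  $\widehat f=0$ or, for some $v\in V$,
  \[
    2L(\widehat f\,z_R)=c_vL(z_{\delta(v)+R})-L(z_R).
  \]
  For $R=\emptyset$ this is $c_v^2-1=0$. For every other $R\in\CR$,
  neither $R$ nor $\delta(v)+R$ is a cut, so both terms vanish.

  Linear combinations clearly preserve \eqref{eq:inv}. For the
  multiplication rule, let $f$ be a line that satisfies
  \eqref{eq:inv}, let $x$ be a variable, and let $R'\in\CR$. By
  \eqref{eq:deg} we have $\widehat f\in A_{3n}$ and
  $g:=\widehat x\,z_{R'}\in A_{3n+3}\subseteq A_{6n}$. Thus
  Lemma~\ref{lem:parseval} gives
  \[
    L(\widehat{xf}\,z_{R'})=L(\widehat f\,g)
    =\sum_{R\in\CR}L(\widehat f\,z_R)\,L(z_Rg)=0.
  \]
  This completes the induction.

  Taking $R=\emptyset$ in \eqref{eq:inv}, we see that
  $L(\widehat f)=0$ for every line $f$. As $L(1)=1$, this proves (1).
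  For (2), let $\FF=\mathbb R$ and suppose that $f=1+\sum_ih_i^2$ is a
  line. As noted in Section~\ref{sec:systems}, the $h_i$ have degree
  at most $n/2$, so $\widehat h_i\in A_{3n}$. Now
  Lemma~\ref{lem:parseval} yields the contradiction
  \[
    0=L(\widehat f)
    =1+\sum_i\sum_{R\in\CR}L(\widehat h_i\,z_R)^2\ge1.\qedhere
  \]
\end{proof}

\section{Concluding Remarks}

Apart from the degree bound \eqref{eq:deg}, the proof uses the
isomorphism equations only through Lemma~\ref{lem:axioms}. It
therefore survives the addition of any axioms $p$ with
$\widehat p=0$. For example, we may colour each vertex $(v,a)$ by $v$
and require local isomorphisms to preserve colours, which gives the
same bounds for graphs with colour classes of size~$4$.

The characteristic matters only because we need $1\neq-1$ and division
by $2$. Some such restriction is to be expected, since coloured
CFI-graphs have refutations of degree $2$ over $\FF_2$~\cite{BG15}.
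Berkholz and Grohe~\cite{BG17} later combined two moduli to obtain
graphs that are hard for the polynomial calculus over all prime fields
at once. We have not reproved that result here.

\end{document}
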